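\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of positive recurrence\\ for branching random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"uller proved that a branching random walk on $\Z$ with bounded
jumps is either transient or positive recurrent. His argument goes
through large deviations and the speed of the leftmost particle. We
derive positive recurrence directly from the definition of the
spectral radius, by two short inductions. The proof needs no
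assumption on the drift and shows that hitting times have
exponential tails. It also works for quasi-transitive branching
Markov chains, where it shows that recurrence implies strong
recurrence and, if the jumps are bounded, positive recurrence.
\end{abstract}

\section{Introduction}

In a branching Markov chain (BMC), each particle is replaced after
one unit of time by one or more offspring, $m$ on average, and each
of these takes an independent step of an irreducible Markov chain
$(X,P)$. The population grows like $m^n$, while the transition
probabilities decay at an exponential rate given by the spectral
radius $\rho(P)$. For $m>1$, Gantert and M\"uller \cite{GM} showed
that the process is transient exactly when $m\le 1/\rho(P)$. Above
this value one may ask whether the starting point is visited
infinitely often with probability one (strong recurrence), and
whether the first return takes finite expected time (positive
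recurrence).

The theorem we reprove is the dichotomy of M\"uller \cite{M} for
branching random walks (BRW) on $\Z$ with bounded jumps: as soon as
$m>1/\rho(P)$, the process is positive recurrent
\cite[Theorem 4.8]{M}. The original proof identifies $-\log\rho(P)$
with the value at $0$ of a rate function (Lemma 2.8 there). It then
applies the theorem of Hammersley \cite{H}, Kingman \cite{K} and
Biggins \cite{B} to see that the leftmost particle has negative
speed. A second large deviation estimate, for the population size,
shows that an interval next to the origin is hit in finite expected
time (Lemma 4.9). Finally, a restart argument passes from the
interval to the origin (Lemma 4.10).

Hitting times have also been studied with heavier tools, for finer
or more general purposes. Comets and Popov \cite{CP} treat random
environments; in dimension one they obtain a quenched stretched
exponential bound in the course of proving a shape theorem. Large
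deviation rates are computed in \cite{GH,CH} for the extremal
particle and in \cite{BCMZ} for first passage times.

Our proof uses none of these results. It starts from the fact that
$\rho(P)$ governs $p^{(n)}(x,y)$ for a \emph{neighbour} $y$ of $x$
just as it does for $y=x$. If $m\rho(P)>1$, a particle therefore
has, at a suitable time, more than one descendant on average at a
prescribed neighbour. In terms of generating functions, this says
that a certain bound $q<1$ on the probability of missing the origin
passes from a site to its neighbour \emph{without loss}, at the cost
of a bounded amount of time. So every particle sends a descendant
exactly to the origin, in a time linear in its distance, with
probability at least $1-q$. It remains to apply this to all
particles alive at time $n$.

The ingredients have precedents. Choosing $k$ with
$m^kp^{(k)}(x,x)>1$ is the usual way to prove recurrence, compare
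with \cite{BP,GM}. Embedded branching processes that move through
space are classical in the first-birth problem \cite{K,B}, and
Bertacchi and Zucca \cite{BZ1} use means larger than one at
neighbouring sites for a comparison with oriented percolation. In
\cite{BZ2} they prove strong recurrence in the quasi-transitive case
by means of generating functions. Letting the population grow first,
and then giving each particle an independent attempt, is already
part of the proof of \cite[Lemma 4.9]{M}. What we add is the
observation that a single generating function inequality can replace
the speed theorem, the rate function and the restart argument.

In Section \ref{sec:pre} we fix the notation and, for completeness,
include the known proof of transience for $m\le1/\rho(P)$. Section
\ref{sec:pos} contains the proof of positive recurrence. In Section
\ref{sec:hom} we apply it to quasi-transitive BMC. This recovers the
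coincidence of recurrence and strong recurrence
\cite[Theorem 3.7]{M}. For bounded jumps it also gives positive
recurrence, which is mentioned without proof in \cite[Section 4]{M}.
We do not discuss the other classes of examples in \cite{M}.

\section{Preliminaries}\label{sec:pre}

\subsection{Markov chains}

Let $(X,P)$ be an irreducible Markov chain on a countable set, with
$n$-step transition probabilities $p^{(n)}(x,y)$. Its spectral
radius is
\begin{equation}\label{eq:rho}
\rho(P):=\limsup_{n\to\infty}p^{(n)}(x,y)^{1/n}\in(0,1].
\end{equation}
The value is the same for all $x,y\in X$, by irreducibility and the
inequality
\[
p^{(a+n+b)}(x',y')\ge p^{(a)}(x',x)\,p^{(n)}(x,y)\,p^{(b)}(y,y');
\]
compare with \cite[\S1]{W1}.

\subsection{Branching Markov chains}

We use the model and the notation of \cite{M}. In the BMC
$(X,P,\mu)$ a particle at $x$ has $j\ge1$ offspring with probability
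$\mu_j(x)$. In particular the population never dies out. Throughout,
the mean $m=\sum_{j\ge1}j\mu_j(x)$ is finite and independent of $x$.
We assume $m>1$, since $m=1$ gives an ordinary Markov chain.

Under $\P_x$ the process starts from a single particle at $x$. At
time $n$ there are $\eta(n)$ particles, with positions
$x_1(n),\dots,x_{\eta(n)}(n)$, and $\eta(n,y)$ of them are at $y$.
By induction on $n$,
\begin{equation}\label{eq:mean}
\E_x\,\eta(n,y)=m^np^{(n)}(x,y).
\end{equation}

\begin{defn}
Put $T_y:=\inf\{n\ge1:\eta(n,y)\ge1\}$ and
\[
\alpha(x):=\P_x\bigl(\eta(n,x)\ge1\text{ for infinitely many }n\bigr).
\]
The BMC is \emph{transient} if $\alpha\equiv0$, \emph{recurrent}
otherwise, and \emph{strongly recurrent} if $\alpha\equiv1$. It is
\emph{positive recurrent} if it is recurrent and $\E_xT_x<\infty$
for all $x$.
\end{defn}

Fix an origin $o\in X$. Let $V[k,l]$ be the event that $o$ is vacant
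at all times $j$ with $k\le j\le l$, and set
\[
u_n(x):=\P_x\bigl(V[0,n]\bigr),\qquad 0\le n\le\infty.
\]
Then $u_n(x)$ is nonincreasing in $n$, and $u_n(o)=0$. The particles
alive at time $k$ start independent copies of the process, so
\begin{equation}\label{eq:branch}
\P_x\bigl(V[k,k+n]\bigr)=\E_x\prod_{i=1}^{\eta(k)}u_n\bigl(x_i(k)\bigr).
\end{equation}

We need one elementary fact. If $Z$ takes values in $\{0,1,2,\dots\}$,
then
\begin{equation}\label{eq:gf}
\E Z>1\quad\Longrightarrow\quad
\E q^Z<q\ \text{ for all $q<1$ sufficiently close to $1$}.
\end{equation}
Indeed, $(1-\E q^Z)/(1-q)=\E\sum_{0\le j<Z}q^j$ increases to $\E Z$
as $q\uparrow1$.

The transient half of the dichotomy is due to \cite{GM}. The
following proof is the standard one, compare with
\cite[Chapter 5]{W2}. It plays no role in the recurrent half.

\begin{prop}\label{prop:trans}
If $m\le1/\rho(P)$, the BMC is transient.
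\end{prop}

\begin{proof}
Fix $x$, and let $f_n$ be the probability that the Markov chain
started at $x$ first returns at time $n$. Put
$U(z):=\sum_{n\ge1}f_nz^n$ and $G(z):=\sum_{n\ge0}p^{(n)}(x,x)z^n$.
For $0<z<m$ we have $G(z)<\infty$, so the renewal equation
$G=1+UG$ gives $U(z)<1$. By monotone convergence, $U(m)\le1$.

Start the BMC at $x$. Let $Z_j$ count the particles at $x$, over all
times, that have exactly $j$ strict ancestors at $x$. Then
$(Z_j)_{j\ge0}$ is a Galton--Watson process with mean
$\sum_nm^nf_n=U(m)\le1$. Moreover $\P_x(Z_1\ge2)>0$, because the
first particle can have two or more offspring and $P$ is
irreducible. A Galton--Watson process with mean at most $1$ and
$\P(Z_1=1)<1$ dies out almost surely. Hence the total number
$\sum_jZ_j$ of visits to $x$ is almost surely finite.
\end{proof}

\section{Positive recurrence}\label{sec:pos}

Let $P$ be an irreducible random walk on $\Z$ whose i.i.d.\
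increments are at most $L\in\N$ in absolute value, and let the
offspring distribution $\mu$ be the same at all sites.

\begin{thm}\label{thm:Z}
The BRW $(\Z,P,\mu)$ is transient if $m\le1/\rho(P)$. If
$m>1/\rho(P)$, it is strongly recurrent and positive recurrent, and
there are $K\in\N$ and $\theta\in(0,1)$ such that
\begin{equation}\label{eq:tail}
\P_x\bigl(T_y>K|x-y|+(1+KL)n\bigr)\le\theta^n
\qquad\forall x,y\in\Z,\ n\ge0.
\end{equation}
\end{thm}

\begin{proof}
By Proposition \ref{prop:trans} we may assume $m\rho(P)>1$. By
translation invariance it suffices to consider visits to $o=0$.

\medskip\noindent\emph{Step 1: the constants.}
By \eqref{eq:rho} and \eqref{eq:mean}, for $s=\pm1$ there is
$k_s\ge1$ with $\E_0\,\eta(k_s,s)>1$. By \eqref{eq:gf} there is
$q\in(0,1)$ with $\E_0\,q^{\eta(k_s,s)}\le q$ for both values of $s$.
Put $K:=\max\{k_{-1},k_1\}$. Then
\begin{equation}\label{eq:nb}
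\text{for all neighbours $x,y$ there is $k\le K$ with }
\E_x\,q^{\eta(k,y)}\le q.
\end{equation}
Put $\theta:=\sum_{j\ge1}\mu_jq^{j-1}$. As $\mu_1<1$, we have
$\theta<1$.

\medskip\noindent\emph{Step 2: induction on the distance.}
We claim that
\begin{equation}\label{eq:key}
u_{K|x|}(x)\le q\qquad\forall x.
\end{equation}
For $x=o$ the left side is $0$. For $x\ne o$, take a neighbour $y$
with $|y|=|x|-1$, and $k$ as in \eqref{eq:nb}. Since
$k+K|y|\le K|x|$, equation \eqref{eq:branch} gives
\[
u_{K|x|}(x)\le\E_x\prod_{i=1}^{\eta(k)}u_{K|y|}\bigl(x_i(k)\bigr)
\le\E_x\,q^{\eta(k,y)}\le q.
\]
Here the factors with $x_i(k)=y$ are at most $q$ by the induction
hypothesis, and the others are at most $1$.

\medskip\noindent\emph{Step 3: induction on time.}
Conditioning on the process up to time $n$ and using $\eta(n)\ge1$,
we get
$\E_x\,q^{\eta(n+1)}\le\E_x(\theta q)^{\eta(n)}\le\theta\,\E_x\,q^{\eta(n)}$.
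Thus
\begin{equation}\label{eq:pop}
\E_x\,q^{\eta(n)}\le\theta^n.
\end{equation}

\medskip\noindent\emph{Conclusion.}
At time $n$ every particle is within distance $r:=|x|+Ln$ of $o$.
So \eqref{eq:branch}, \eqref{eq:key} and \eqref{eq:pop} give
\[
\P_x\bigl(V[n,n+Kr]\bigr)
=\E_x\prod_{i=1}^{\eta(n)}u_{Kr}\bigl(x_i(n)\bigr)
\le\E_x\,q^{\eta(n)}\le\theta^n.
\]
By the Borel--Cantelli lemma, $o$ is almost surely occupied at
arbitrarily late times, which is strong recurrence. For $n\ge1$ the
event $\{T_o>n+Kr\}$ is contained in $V[n,n+Kr]$. This proves
\eqref{eq:tail}, the case $n=0$ being trivial. Summing over $n$,
\[
\E_xT_o\le K|x|+\frac{1+KL}{1-\theta}<\infty.\qedhere
\]
\end{proof}

\begin{rem}
If $\mu_1>0$, the exponential order in \eqref{eq:tail} is the right
one. Let $p>0$ be the probability of a jump to the right. With
probability $(\mu_1p)^n$ there is no branching in the first $n$ steps
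and all $n$ jumps go to the right. Hence $\P_0(T_0>n)\ge(\mu_1p)^n$.
\end{rem}

\section{Homogeneous BMC}\label{sec:hom}

Now let $X$ be a connected, locally finite, undirected graph with
graph distance $d$. Let $\Gamma$ be the group of those automorphisms
$\gamma$ of $X$ for which $p(\gamma x,\gamma y)=p(x,y)$ and
$\mu(\gamma x)=\mu(x)$ for all $x,y$. The BMC is
\emph{quasi-transitive} if $\Gamma$ has finitely many orbits on $X$.
Its jumps are bounded by $L$ if $p(x,y)=0$ whenever $d(x,y)>L$.

\begin{thm}\label{thm:qt}
Let $(X,P,\mu)$ be quasi-transitive, with constant mean offspring
$m>1$.
\begin{enumerate}
\item[(i)] If $m\le1/\rho(P)$, the BMC is transient.
\item[(ii)] If $m>1/\rho(P)$, it is strongly recurrent.
\item[(iii)] If $m>1/\rho(P)$ and the jumps are bounded by $L$, it is
positive recurrent, and \eqref{eq:tail} holds on $X$ with $d(x,y)$ in
place of $|x-y|$.
\end{enumerate}
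\end{thm}

\begin{proof}
Part (i) is Proposition \ref{prop:trans}. Let $m\rho(P)>1$. In the
proof of Theorem \ref{thm:Z}, only the choice of constants has to be
adapted.

As $X$ is locally finite, the ordered pairs $(x,y)$ of neighbours
fall into finitely many $\Gamma$-orbits. For each $k$, the law of
$\eta(k,y)$ under $\P_x$ depends only on the orbit of $(x,y)$. By
\eqref{eq:rho} and \eqref{eq:mean}, each orbit has a $k\ge1$ with
$\E_x\,\eta(k,y)>1$. Let $K$ be the largest of the chosen $k$. Applying
\eqref{eq:gf} to these finitely many laws gives a common $q\in(0,1)$,
and so \eqref{eq:nb} holds. There are only finitely many offspring
distributions, each with $\mu_1(x)<1$, and hence
\[
\theta:=\max_{x\in X}\sum_{j\ge1}\mu_j(x)q^{j-1}<1.
\]

Fix any $o\in X$ and write $|x|:=d(x,o)$. Steps 2 and 3 apply word
for word and do not use a bound on the jumps. They give
$u_\infty\le q$ and \eqref{eq:pop}. By \eqref{eq:branch},
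\[
\P_x\bigl(V[n,\infty]\bigr)\le\E_x\,q^{\eta(n)}\le\theta^n.
\]
The events $V[n,\infty]$ increase to the event that $o$ is visited
only finitely often, which therefore has probability $0$. This
proves (ii). If the jumps are bounded by $L$, the conclusion of the
proof of Theorem \ref{thm:Z} also applies word for word, and gives
(iii).
\end{proof}

Some restriction on the jumps is needed in (iii), even on $\Z$.

\begin{ex}
Let $p(x,x-1)=\frac12$ and $p(x,x+j)=\frac1{2j(j+1)}$ for $j\ge1$.
Take a constant offspring distribution with $\mu_1>0$ and
$m>1/\rho(P)$. By Theorem \ref{thm:qt} the BRW is strongly recurrent.
Start it at $0$. If the first particle has a single offspring and
this offspring jumps beyond $n$, then $T_0>n$. Therefore
\[
\E_0T_0=\sum_{n\ge0}\P_0(T_0>n)\ge\sum_{n\ge0}\frac{\mu_1}{2(n+1)}=\infty.
\]
\end{ex}

\begin{thebibliography}{99}

\bibitem{BP} I.~Benjamini and Y.~Peres.
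Markov chains indexed by trees.
\emph{Ann. Probab.} 22 (1994), 219--243.

\bibitem{BZ1} D.~Bertacchi and F.~Zucca.
Approximating critical parameters of branching random walks.
\emph{J. Appl. Probab.} 46 (2009), 463--478. arXiv:0710.3792.

\bibitem{BZ2} D.~Bertacchi and F.~Zucca.
Strong local survival of branching random walks is not monotone.
\emph{Adv. in Appl. Probab.} 46 (2014), 400--421. arXiv:1208.4010.

\bibitem{B} J.~D.~Biggins.
The first- and last-birth problems for a multitype age-dependent
branching process.
\emph{Adv. in Appl. Probab.} 8 (1976), 446--459.

\bibitem{BCMZ} J.~Blanchet, W.~Cai, S.~Mohanty and Z.~Zhang.
Large deviations of first passage times of branching random walks in
$\mathbb{R}^d$: asymptotics and algorithms. arXiv:2506.15072.

\bibitem{CH} X.~Chen and H.~He.
Lower deviation and moderate deviation probabilities for maximum of a
branching random walk. arXiv:1807.08263.

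\bibitem{CP} F.~Comets and S.~Popov.
On multidimensional branching random walks in random environment.
\emph{Ann. Probab.} 35 (2007), 68--114. arXiv:math/0507126.

\bibitem{GH} N.~Gantert and T.~H\"ofelsauer.
Large deviations for the maximum of a branching random walk.
\emph{Electron. Commun. Probab.} 23 (2018). arXiv:1802.03960.

\bibitem{GM} N.~Gantert and S.~M\"uller.
The critical branching Markov chain is transient.
\emph{Markov Process. Related Fields} 12 (2006), 805--814.
arXiv:math/0510556.

\bibitem{H} J.~M.~Hammersley.
Postulates for subadditive processes.
\emph{Ann. Probab.} 2 (1974), 652--680.

\bibitem{K} J.~F.~C.~Kingman.
The first birth problem for an age-dependent branching process.
\emph{Ann. Probab.} 3 (1975), 790--801.

\bibitem{M} S.~M\"uller.
Recurrence for branching Markov chains.
\emph{Electron. Commun. Probab.} 13 (2008), 576--605. arXiv:0710.4651.

\bibitem{W1} W.~Woess.
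\emph{Random Walks on Infinite Graphs and Groups.}
Cambridge University Press, 2000.

\bibitem{W2} W.~Woess.
\emph{Denumerable Markov Chains.}
European Mathematical Society, 2009.

\end{thebibliography}

\end{document}
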